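\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K_a}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}\ }
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Single-sphere regularity for stationary NS]{Single-sphere regularity for the stationary Navier--Stokes equations in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

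\begin{document}

\begin{abstract}
We prove that a suitable weak solution of the stationary Navier--Stokes equations in dimension $n\ge5$ is smooth throughout a ball $B_R$ if
\[
\int_{\partial B_R}|\nabla u|^{\frac{n-1}2}\,d\sigma
\]
is below a dimensional constant. No bound is imposed on the mean velocity, on the pressure, or on the energy inside the ball. For $n=5$ the integral is the Dirichlet energy on one sphere, and averaging over radii recovers the single-scale criterion of Li and Yu. We also obtain a pointwise bound with optimal dependence on the mean velocity, a criterion involving only the oscillation of $u$ on a shell, and a Liouville theorem. The proof extends the projected equation to the full space, with the Cauchy data on the sphere as a source, and ends with one relative-energy comparison.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Stationary Navier--Stokes equations, $\eps$-regularity, Dirichlet energy, Oseen estimates, weak--strong uniqueness.

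\tableofcontents

\section{Introduction}
\subsection{Background and Main Results}

We study the interior regularity of a velocity $u$ and a pressure $p$ satisfying
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge5$.

After the work of Caffarelli, Kohn and Nirenberg \cite{CKN} on the evolution equations, Struwe \cite{St} proved for $n=5$ that a point is regular when $r^{-1}\int_{B_r}|\nabla u|^2$ is small at all small scales. Dong and Strain \cite{DS} treated $n=6$. Jia and \v Sver\'ak \cite{JS} and Cui \cite{Cui} obtained criteria at one scale, in which the velocity itself is small. The six-dimensional one-scale gradient criterion of Li and Wang \cite{LW} carries a factor depending on the size of $u$. Recently Li and Yu \cite{LY} proved that in five dimensions no such factor is needed: the centre of $B_R(x_0)$ is regular if
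\begin{equation}\label{LYcrit}
\frac1R\int_{B_R(x_0)}|\nabla u|^2\,dx
\end{equation}
is below a universal constant.

In another direction, the head pressure method of Frehse and R\r u\v zi\v cka \cite{FR} has been used to remove isolated singularities \cite{CW} and singular lines \cite{GLWX}. These results need no smallness, but they assume scale-invariant bounds at all scales.

Struwe's argument selects a good sphere and compares $u$ with a better solution inside it. Albritton, Barker and Prange \cite{ABP} developed this into a weak--strong uniqueness proof of $\eps$-regularity for the evolution equations. They noted that it should also apply to \eqref{NS} for $n=5$ when $u$ is small in $H^1$. That method needs $u$, including its mean, to be small on the sphere. This leads to the following question: \textbf{Is it enough to measure the gradient on one sphere, whatever the mean velocity, and is there such a criterion in every dimension $n\ge5$?} Theorem~\ref{thm:main} answers both parts positively.

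\begin{definition}
A pair $(u,p)$ is a suitable weak solution in $\Omega$ if $u\in H^1_{\rm loc}\cap L^3_{\rm loc}$, $p\in L^{3/2}_{\rm loc}$, the system \eqref{NS} holds in distributions, and
\begin{equation}\label{LEI}
2\int|\nabla u|^2\chi\,dx\le\int|u|^2\Delta\chi+(|u|^2+2p)\,u\cdot\nabla\chi\,dx
\qquad\text{for }0\le\chi\in C_c^\infty(\Omega).
\end{equation}
Write $f_r=f(x_0+r\,\cdot)$ on the unit sphere. A ball $B_R(x_0)\Subset\Omega$ is admissible if
\[
\lim_{\delta\downarrow0}\frac1\delta\int_{R-\delta}^R\int_{\partial B_1}
|u_r-u_R|^3+|(\nabla u)_r-(\nabla u)_R|^2+|p_r-p_R|^{\frac32}\,d\sigma\,dr=0 .
\]
\end{definition}

For $n=5$ this class contains the solutions of \cite{LY}. Admissibility only gives a meaning to values on the sphere. For each centre it holds for almost every radius, by Lebesgue's differentiation theorem. It also holds whenever $(u,p)$ is smooth near the sphere.

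\begin{theorem}\label{thm:main}
For each $n\ge5$ there is $\eps_*>0$ with the following property. If $(u,p)$ is a suitable weak solution of \eqref{NS}, the ball $B_R(x_0)$ is admissible, and
\begin{equation}\label{sphere}
\int_{\partial B_R(x_0)}|\nabla u|^{\frac{n-1}2}\,d\sigma\le\eps_*^{\frac{n-1}2},
\end{equation}
then $u$ is smooth in all of $B_R(x_0)$.
\end{theorem}

We deduce this from a quantitative statement with a weaker hypothesis. Let $\nu$ be the outer normal and let $\omega=\nabla u-(\nabla u)^{T}$ be the vorticity. Only the tangential vector $\omega\nu$ is needed, and it may be large when the mean velocity is large.

\begin{theorem}\label{thm:quant}
For each $n\ge5$ there are $\eps_0,C>0$ with the following property. Let $(u,p)$ be a suitable weak solution, let $B_R=B_R(x_0)$ be admissible, and let $b\in\R^n$. Suppose that
\[
\omega\nu=\tau_1+\bigl(|b\cdot\nu|+|b|^{\frac23}R^{-\frac13}\bigr)\tau_2\qquad\text{on }\partial B_R,
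\]
\begin{equation}\label{data}
\eps:=\|u-b\|_{L^{n-1}(\partial B_R)}+\|\tau_1\|_{L^{\frac{n-1}2}(\partial B_R)}+\|\tau_2\|_{L^{n-1}(\partial B_R)}\le\eps_0 .
\end{equation}
Then $u$ is smooth in $B_R$. For all $x\in B_R$ and $r>0$, with $\rho=R-|x-x_0|$,
\begin{gather}
r^{-\frac{n-1}2}\int_{B_R\cap B_r(x)}|u-b|^{\frac{n+1}2}\le C\eps^{\frac{n+1}2},\label{morrey}\\
|u(x)-b|\le C\eps\Bigl(\frac1\rho+\sqrt{\frac{|b|}\rho}\,\Bigr).\label{pointwise}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:shell}
Let $(u,p)$ be a suitable weak solution in $B_R$.

\textup{(i)} If $I\subset(0,R)$ has positive measure and
$|I|^{-1}\int_{\{|x|\in I\}}|\nabla u|^{\frac{n-1}2}\,dx\le\eps_*^{\frac{n-1}2}$,
then $u$ is smooth in $B_{\inf I}$.

\textup{(ii)} There is $\eps_1=\eps_1(n)>0$ such that $u$ is smooth in $B_{(1-\delta)R}$ whenever
\[
\frac1{\delta R}\int_{B_R\setminus B_{(1-\delta)R}}|u-b|^{n-1}\,dx\le\eps_1^{n-1}
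\]
for some $b\in\R^n$ and some $\delta$ with $\frac12(1+R|b|)^{-\frac13}\le\delta\le\frac12$.
\end{corollary}

\begin{corollary}\label{cor:liouville}
A suitable weak solution in $\R^n$ is constant if \eqref{sphere} holds on a sequence of admissible balls $B_{R_k}(0)$ with $R_k\to\infty$.
\end{corollary}

\begin{proposition}\label{prop:sharp}
The power $|b|^{1/2}$ in \eqref{pointwise} cannot be lowered. Moreover, if $m_1<n-1$ and $m_2<\frac{n-1}2$, then \eqref{morrey} and \eqref{pointwise} both fail, already for $R=1$ and $x=x_0$, when $\eps$ is replaced by $\|u-b\|_{L^{m_1}(\partial B_1)}+\|\nabla u\|_{L^{m_2}(\partial B_1)}$.
\end{proposition}

\begin{remark}
Let $n=5$. Corollary~\ref{cor:shell}(i) with $I=(R/2,R)$ contains the criterion \eqref{LYcrit}. In terms of $D(R)=\int_{B_R(x_0)}|\nabla u|^2$, the theorem of \cite{LY} gives $D(R)\ge cR$ when $x_0$ is singular. Theorem~\ref{thm:main} gives $D'(R)\ge c$ for almost every $R$ such that $B_R(x_0)$ contains a singular point anywhere.
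\end{remark}

\begin{remark}
We do not prove that every suitable weak solution is smooth, even for $n=5$. Proposition~\ref{prop:sharp} concerns the estimates and produces no singular solution. We also do not know whether the condition on $\omega\nu$ can be dropped from Theorem~\ref{thm:quant}. For $n\ge6$ our hypothesis is not a condition on the Dirichlet energy.
\end{remark}

\subsection{Motivation and Outline of Proof}

Normalize to the unit ball and write $u=ae_1+w$, where $a$ may be arbitrarily large. As in \cite{LY}, we keep the drift in the linear operator $L_a=-\Delta+a\partial_1$. A direct use of the method of \cite{St,ABP} would require estimates for the Oseen Dirichlet problem that are uniform in $a$. That problem has boundary layers, which degenerate where the drift is tangent to the sphere. We avoid solving it.

Instead we test \eqref{NS} with $\PP\phi$, where $\PP$ is the Helmholtz projection of the ball and $\phi$ is an arbitrary field. The pressure drops out, and only $w$ and $\omega\nu$ appear on the sphere. A related unconstrained formulation, in which the Stokes pressure is generated by the boundary vorticity, was used for the evolution equations by Liu, Liu and Pego \cite{LLP}. We subtract an extension of the boundary values from $w$ and extend the remainder by zero. It then solves an equation in $\R^n$ whose linear part is $L_a$, acting on each component, and whose nonlinearity keeps its energy cancellation.

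We construct a second solution of this equation by contraction, in a scale-invariant space built from $L^n$ and $L^{n+1}$. These are the two exponents of the classical Oseen theory \cite[Ch.~VII]{Galdi}. The main difficulty is that the source contains surface terms of size $a$. A commutator identity shows that, up to a gradient and a harmless volume term, they carry the factor $e_1\cdot\nu$. This factor makes their potentials bounded independently of $a$. A relative energy inequality then identifies the two solutions, so no iteration over scales is needed.

Section~2 fixes the norms and recalls known results. Section~3 proves the linear estimates, and Section~4 carries out the comparison. The results above are proved in Section~5, with the help of the local estimates in the Appendix.

\section{Preliminaries}

The map $u\mapsto Ru(x_0+R\,\cdot)$ preserves suitability and the quantities in \eqref{sphere} and \eqref{data}. After a rotation we may therefore work with $B=B_1$, $\Sigma=\partial B$ and $b=ae_1$. We write
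\[
x=(s,y)\in\R\times\R^{n-1},\quad s=x_1,\qquad d=n-1,\qquad q=\tfrac{n+1}2 ,
\]
so that $2<q\le d$. Our conventions are $(\nabla\phi)_{ij}=\partial_j\phi_i$, $(\dv T)_i=\partial_jT_{ij}$ and $\omega(\phi)=\nabla\phi-(\nabla\phi)^T$. The surface measure on $\Sigma$ is $\sigma$, and $m'$ is the exponent conjugate to $m$. Functions on $B$ are extended by zero in convolutions. Constants $C$ depend on $n$ and on Lebesgue exponents, but never on $a$.

For $a>0$ and $f$ defined on $B$, set
\begin{gather*}
\|f\|_{\M}=\sup_{x,\,r>0}r^{1-\frac nq}\|f\|_{L^q(B\cap B_r(x))},\\
\|f\|_{Y_a}=\inf_{f=f_1+f_2}\bigl(\|f_1\|_{L^n(B)}+a^{-\frac1{n+1}}\|f_2\|_{L^{n+1}(B)}\bigr),\qquad
\|f\|_{X_a}=\|f\|_{\M}+\|f\|_{Y_a}.
\end{gather*}
Then $\|f\|_{X_a}\le C\|f\|_{L^n(B)}$, and for fixed $a$ these two norms are equivalent. We use the trace embedding $W^{1,m}(B)\to L^{dm/(n-m)}(\Sigma)$, $1<m<n$, and the following known results.

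\begin{lemma}\label{known}
Let $1<m<\infty$.

\textup{(i)} \cite{FM} The Helmholtz projection $\PP\phi=\phi-\nabla\eta$, where $\Delta\eta=\dv\phi$ in $B$ and $\partial_\nu\eta=\phi\cdot\nu$ on $\Sigma$, is bounded on $L^m(B)$. By regularity for the Neumann problem, it preserves $C^\infty(\overline B)$ and is bounded on $W^{1,m}(B)$. Since it annihilates constants,
$\|\PP\phi\|_{W^{1,m}(B)}\le C\|\nabla\phi\|_{L^m(B)}$.

\textup{(ii)} \cite{FJR} If $h\in C^\infty(\overline B)$ is harmonic, then $\|\nabla h\|_{L^m(\Sigma)}\le C\|\partial_\nu h\|_{L^m(\Sigma)}$.

\textup{(iii)} \textup{(Fefferman--Phong \cite{Fe}; here $q>2$ is used.)} $\|fz\|_{L^2(B)}\le C\|f\|_{\M}\|z\|_{H^1(B)}$.

\textup{(iv)} \cite[Section IX.5]{Galdi} A weak solution $u\in H^1(B)\cap L^n(B)$ of \eqref{NS} is smooth in $B$.
\end{lemma}

\begin{lemma}\label{PX}
$\|\PP f\|_{X_a}\le C\|f\|_{X_a}$.
\end{lemma}

\begin{proof}
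For $Y_a$ this is Lemma~\ref{known}(i). For $\M$, fix $B_r(x)$ and write $f=\sum_{k\ge0}f_k$. Here $f_0$ is supported in $B_{2r}(x)$, and $f_k$ is supported in $B_{2^{k+1}r}(x)\setminus B_{2^kr}(x)$ for $k\ge1$. We have $\|\PP f_k\|_{L^q}\le C(2^kr)^{n/q-1}\|f\|_\M$, which handles $k=0$. For $k\ge1$, in $B\cap B_{2^kr}(x)$ the field $\PP f_k$ is the gradient of a harmonic function with zero Neumann data on $\Sigma$. The local gradient estimate for the Neumann problem gives
\[
\sup_{B\cap B_r(x)}|\PP f_k|\le C(2^kr)^{-\frac nq}\|\PP f_k\|_{L^q}\le C(2^kr)^{-1}\|f\|_\M .
\]
Summing over $k$ proves the claim.
\end{proof}

\begin{lemma}\label{ext}
Let $g\in H^{1/2}(\Sigma)\cap L^d(\Sigma)$ satisfy $\int_\Sigma g\cdot\nu=0$. Let $E=E[g]\in H^1(B)$ be the solution of the homogeneous Stokes system with trace $g$. Then $\|E\|_{L^n(B)}\le C\|g\|_{L^d(\Sigma)}$. Moreover, there are smooth $g_j$ with zero flux such that $g_j\to g$ in $H^{1/2}\cap L^d$, and hence $E[g_j]\to E$ in $H^1\cap L^n$.
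\end{lemma}

\begin{proof}
For $f\in C_c^\infty(B)$, solve $-\Delta\phi+\nabla\pi=f$, $\dv\phi=0$, $\phi|_\Sigma=0$, with $\int_B\pi=0$. Then $\int_BE\cdot f=-\int_\Sigma g\cdot(\partial_\nu\phi-\pi\nu)$. The $W^{2,n'}$ Stokes estimate \cite[Section IV.6]{Galdi} and the trace embedding $W^{1,n'}(B)\to L^{d'}(\Sigma)$ bound this by $C\|g\|_{L^d}\|f\|_{L^{n'}}$. To obtain $g_j$, mollify $g$ and subtract a multiple of $\nu$.
\end{proof}

\section{Uniform estimates for the Oseen operator}
\subsection{Full-space estimates}

Let $\Gamma_t$ and $\gamma_t$ be the heat kernels of $\R^n$ and $\R$. The fundamental solution of $L_a$ is
\[
G_a(x)=\int_0^\infty\Gamma_t(x-ate_1)\,dt .
\]
For $c>0$, the fundamental solution of $-c\partial_s^2+a\partial_s$ is
\begin{equation}\label{oneD}
\int_0^\infty\gamma_{ct}(s-at)\,dt=a^{-1}\min\{1,e^{as/c}\}\le a^{-1}.
\end{equation}
For $j\in\{0,1\}$ and $\rho>0$, put $K^j_\rho(x)=\int_{\rho^2}^{4\rho^2}|\nabla^j\Gamma_t(x-ate_1)|\,dt$. From $|\nabla^j\Gamma_t|\le Ct^{-j/2}\Gamma_{2t}$ and \eqref{oneD} we get
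\begin{equation}\label{dyadic}
\begin{gathered}
\|K_\rho^j\|_{L^1}\le C\rho^{2-j},\qquad
\|K_\rho^j\|_{L^\infty_sL^1_y}\le Ca^{-1}\rho^{-j},\\
\|K_\rho^j\|_{L^\infty}\le C\rho^{2-j}\min\{\rho^{-n},a^{-1}\rho^{-n-1}\}.
\end{gathered}
\end{equation}
By H\"older's inequality, for $1\le m\le\infty$,
\begin{equation}\label{dyadic2}
\|K_\rho^j\|_{L^{m'}}\le Ca^{-\frac1m}\rho^{2-j-\frac{n+1}m},\qquad
\|K_\rho^j\|_{L^{m'}_sL^1_y}\le Ca^{-\frac1m}\rho^{2-j-\frac2m}.
\end{equation}

\begin{lemma}\label{full}
For $a>0$, $1<m<\infty$, $j\in\{0,1\}$ and $N\in\{n,n+1\}$,
\begin{gather}
\|\nabla^2G_a*f\|_{L^m}+\|a\partial_1G_a*f\|_{L^m}\le C\|f\|_{L^m},\label{CZ}\\
\|\nabla^jG_a\|_{L^{\frac N{N-2+j},\infty}}\le Ca^{(n-N)\frac{2-j}N},\label{weak}\\
\|\nabla G_a*f\|_{X_a}\le C\min\{\|f\|_{L^{n/2}},\,a^{-\frac1q}\|f\|_{L^q}\}.\label{divest}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{CZ} is classical; see \cite[Section VII.4]{Galdi} and \cite[Lemma 3.1]{LY}. Indeed, the symbol $D=|\xi|^2+ia\xi_1$ satisfies $|D|\ge|\xi|^2$ and $|\xi_i\partial_iD|\le3|D|$, and its mixed derivatives vanish. Thus the Marcinkiewicz multiplier theorem applies to $\xi_i\xi_k/D$ and to $ia\xi_1/D=1-|\xi|^2/D$, uniformly in $a$.

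For any $r>0$ we have $|\nabla^jG_a|\le\sum_{\rho\in2^{\mathbb Z}r}K^j_\rho$. By \eqref{dyadic}, the terms with $\rho<r$ have total $L^1$ norm at most $Cr^{2-j}$. The others have total $L^\infty$ norm at most $Ca^{n-N}r^{2-j-N}$. Chebyshev's inequality gives \eqref{weak}.

By \eqref{weak} and the weak Young inequality,
\[
\|\nabla G_a*f\|_{L^n}\le C\|f\|_{L^{n/2}},\qquad
a^{-\frac1{n+1}}\|\nabla G_a*f\|_{L^{n+1}}\le Ca^{-\frac1q}\|f\|_{L^q}.
\]
It remains to bound the $\M$ norm when $a^{-1/q}\|f\|_{L^q}=1$. By \eqref{dyadic2} with $m=q$,
\[
\sum_{\rho\ge r}\|K^1_\rho*|f|\|_{L^\infty}\le Cr^{-1},\qquad
\sum_{\rho<r}\|K^1_\rho*|f|\|_{L^\infty_sL^q_y}\le Cr^{1-\frac2q},
\]
where the second sum converges because $q>2$. On a ball of radius $r$, both parts therefore have $L^q$ norm at most $Cr^{n/q-1}=Cr^{1-1/q}$.
\end{proof}

The next lemma controls the surface terms of size $a$. Define
\begin{equation}\label{kappa}
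\kappa(x)=a|x_1|+\min\{a,a^{\frac23}\},\qquad \mu=\kappa\sigma+a\one_B\,dx .
\end{equation}

\begin{lemma}\label{layer}
We have $G_a*\mu\le C$ on $\R^n$. Consequently,
\begin{equation}\label{layerest}
\|G_a*(f\mu)\|_{X_a}\le C\bigl(\|f\|_{L^d(\Sigma)}+\|f\|_{L^d(B)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: reduction to two integrals.}
Since $B\subset\{|s|<1\}$, \eqref{oneD} gives, for each $c>0$,
\begin{equation}\label{slab}
a\int_0^\infty(\Gamma_{ct}*\one_B)(x-ate_1)\,dt\le2 .
\end{equation}
This handles the volume part of $\mu$. Fix $x$, and put $\zeta=\zeta(t)=x-ate_1$ and $F(t)=|\zeta|^2-1$. Then $F'=-2a\zeta_1$ and $F''=2a^2$.

If $|\zeta|\ge2$, then $|\zeta-x''|\le3|\zeta-x'|$ for all $x'\in\Sigma$ and $x''\in B$. Hence $\Gamma_t*(\kappa\sigma)(\zeta)\le Ca\,\Gamma_{9t}*\one_B(\zeta)$, and \eqref{slab} handles these times.

If $|\zeta|\le2$ and $x'\in\Sigma$, then $|\zeta-x'|\ge|F|/3$ and $\kappa(x')\le a|\zeta_1|+a^{2/3}+a|\zeta-x'|$. Since $\int_\Sigma e^{-|\zeta-x'|^2/(16t)}d\sigma(x')\le Ct^{d/2}$, it follows that
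\[
\Gamma_t*(\kappa\sigma)(\zeta)\le C\bigl(|F'|+a^{\frac23}\bigr)t^{-\frac12}e^{-F^2/(72t)}+Ca .
\]
These times form an interval of length at most $4/a$. So it suffices to bound
\[
I_1=\int_0^\infty|F'|t^{-\frac12}e^{-F^2/(72t)}dt,\qquad
I_2=a^{\frac23}\int_0^\infty t^{-\frac12}e^{-F^2/(72t)}dt .
\]

\step{Step 2: the integrals.}
Let $h=t^{-1/2}F=c_0t^{-1/2}+c_1t^{1/2}+a^2t^{3/2}$, so that $t^{-1/2}F'=h'+h/(2t)$. Since $h'$ has at most two zeros, $\int|h'|e^{-h^2/72}dt\le C$. Outside a set of $dt/t$-measure at most $3\log16$, one of the three monomials of $h$ has modulus $M$ at least four times that of each of the others. There $M/2\le|h|\le2M$. Each monomial has a nonzero exponent, so $\int Me^{-M^2/288}dt/t\le C$. Thus $\int|h|e^{-h^2/72}dt/t\le C$, and $I_1\le C$.

In $I_2$, the range $t\le a^{-4/3}$ contributes at most $2$. Since $F''=2a^2$, the set $\{|F|\le\beta\}$ has measure at most $4\sqrt\beta/a$. Hence an interval $[T,2T]$ contributes at most $Ca^{-1/3}T^{-1/4}$. Summing over $T=2^ka^{-4/3}$, $k\ge0$, gives $I_2\le C$.

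\step{Step 3: interpolation.}
The map $f\mapsto G_a*(f\mu)$ is bounded from $L^\infty(\mu)$ to $L^\infty$ with norm at most $C$. By \eqref{weak}, it is bounded from $L^1(\mu)$ to $L^{(n+1)/d,\infty}$ with norm at most $Ca^{-2/(n+1)}$. The Marcinkiewicz interpolation theorem yields
\[
a^{-\frac1{n+1}}\|G_a*(f\mu)\|_{L^{n+1}}\le Ca^{-\frac1d}\|f\|_{L^d(\mu)} .
\]
By Jensen's inequality, $|G_a*(f\mu)|^d\le CG_a*(|f|^d\mu)$. Together with \eqref{oneD} this gives
\[
\|G_a*(f\mu)\|_{L^\infty_sL^d_y}\le Ca^{-\frac1d}\|f\|_{L^d(\mu)} .
\]
The last norm controls the $\M$ norm by H\"older's inequality, as $q\le d$. Finally, $\kappa\le2a$ on $\Sigma$, and \eqref{layerest} follows.
\end{proof}

\subsection{Estimates for the projected equation}

Let $\Lambda$ be a bounded linear functional on $H^1(B;\R^n)$. Define a distribution on $\R^n$, supported in $\overline B$, by
\[
\langle\PP^*\Lambda,\phi\rangle=\Lambda\bigl(\PP(\phi|_B)\bigr).
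\]
By Lemma~\ref{known}(i) it belongs to $\dot H^{-1}(\R^n)$. Hence $W=G_a*\PP^*\Lambda$ belongs to $\dot H^1(\R^n)$, with $\|\nabla W\|_{L^2}\le C\|\Lambda\|$, and
\begin{equation}\label{Weq}
\int_{\R^n}\nabla W:\nabla\phi+a\partial_1W\cdot\phi=\Lambda(\PP\phi),\qquad
\int_{\R^n}|\nabla W|^2=\Lambda(\PP W).
\end{equation}
The first identity holds for compactly supported $\phi\in H^1(\R^n)$. The second follows from Plancherel's theorem, because the symbol of $L_a$ has real part $|\xi|^2$. We set
\[
\K\Lambda=\PP(W|_B)\in H^1(B).
\]
Gradient terms in $\PP^*\Lambda$ do not contribute to $\K\Lambda$, since $\PP$ annihilates gradients.

\begin{proposition}\label{linear}
The following estimates hold uniformly in $a>0$.

\textup{(a)} If $\Lambda(\varphi)=\int_BT:\nabla\varphi$, then $\|\K\Lambda\|_{X_a}\le C\min\{\|T\|_{L^{n/2}},a^{-1/q}\|T\|_{L^q}\}$.

\textup{(b)} If $\Lambda(\varphi)=\int_\Sigma\psi\cdot\varphi$, then $\|\K\Lambda\|_{X_a}\le C\|\psi\|_{L^{d/2}(\Sigma)}$.

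\textup{(c)} If $\Lambda(\varphi)=\int_\Sigma\kappa\psi\cdot\varphi$ or $\Lambda(\varphi)=a\int_\Sigma x_1\psi\cdot\varphi$, then $\|\K\Lambda\|_{X_a}\le C\|\psi\|_{L^d(\Sigma)}$.

\textup{(d)} If $\Lambda(\varphi)=\int_B\omega(E):\nabla\varphi+a\partial_1E\cdot\varphi$, with $E=E[g]$ as in Lemma~\ref{ext}, then $\|\K\Lambda\|_{X_a}\le C\|g\|_{L^d(\Sigma)}$.
\end{proposition}

\begin{proof}
For fixed $a$, the field $\K\Lambda\in H^1(B)$ depends continuously on $\Lambda$. By density we may therefore assume that $\psi$ and $g$ are smooth. By Lemma~\ref{PX}, it suffices to estimate $G_a*\PP^*\Lambda$ in $X_a$, modulo gradients.

\smallskip\noindent\underline{\it Proof of (a) and (b).}
In (a), let $m\in\{n/2,q\}$. Lemma~\ref{known}(i) gives $|\Lambda(\PP\phi)|\le C\|T\|_{L^m}\|\nabla\phi\|_{L^{m'}(B)}$. By the Hahn--Banach theorem, $\PP^*\Lambda=\dv F$ with $F$ supported in $B$ and $\|F\|_{L^m}\le C\|T\|_{L^m}$. Now apply \eqref{divest}. Part (b) is the same with $m=n/2$, using the trace embedding $W^{1,n/(n-2)}(B)\to L^{d/(d-2)}(\Sigma)$.

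\smallskip\noindent\underline{\it Proof of (c).}
Since $\PP\phi$ is tangent to $\Sigma$, we may assume that $\psi$ is tangential. Write $\Lambda_\psi(\varphi)=\int_\Sigma\psi\cdot\varphi$. Let $k=k[\psi]$ be the harmonic function with $\partial_\nu k=-\dv_\Sigma\psi$ and $\int_\Sigma k=0$. Then
\begin{equation}\label{kweak}
\int_B\nabla k\cdot\nabla\eta=\int_\Sigma\psi\cdot\nabla\eta\qquad(\eta\in C^\infty(\overline B)).
\end{equation}
For harmonic $\eta$ the left side equals $\int_\Sigma k\,\partial_\nu\eta$. So Lemma~\ref{known}(ii), duality and the subharmonicity of $|k|^d$ give
\begin{equation}\label{kbound}
\|k\|_{L^d(B)}+\|k\|_{L^d(\Sigma)}\le C\|\psi\|_{L^d(\Sigma)}.
\end{equation}
Taking $\nabla\eta=\phi-\PP\phi$ in \eqref{kweak} gives $\Lambda_\psi(\PP\phi)=\int_\Sigma\psi\cdot\phi-\int_B\nabla k\cdot\phi$, that is,
\begin{equation}\label{P1}
\PP^*\Lambda_\psi=\psi\sigma-\one_B\nabla k=(\psi-k\nu)\sigma-\nabla(\one_Bk).
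\end{equation}

Next consider the commutator $\pi=k[x_1\psi]-x_1k$. It satisfies $\Delta\pi=-2\partial_1k$ in $B$ and $\partial_\nu\pi=-\psi_1-x_1k$ on $\Sigma$. Therefore
\[
\int_B\nabla\pi\cdot\nabla\eta=-2\int_Bk\,\partial_1\eta+\int_\Sigma(x_1k-\psi_1)\eta .
\]
Take $\nabla\eta=\phi-\PP\phi$ with $\int_B\eta=0$. The left side is then $\int_B\nabla\pi\cdot\phi$, and $\|\eta\|_{W^{1,d'}}\le C\|\phi\|_{L^{d'}}$. By \eqref{kbound} we obtain $\|\nabla\pi\|_{L^d(B)}\le C\|\psi\|_{L^d(\Sigma)}$. Applying \eqref{P1} to $x_1\psi$ gives
\begin{equation}\label{P2}
\PP^*\Lambda_{x_1\psi}=x_1(\psi-k\nu)\sigma-\one_B\nabla\pi-\nabla(\one_Bx_1k).
\end{equation}
By \eqref{P1} and \eqref{P2}, both $\min\{a,a^{2/3}\}\PP^*\Lambda_\psi$ and $a\PP^*\Lambda_{x_1\psi}$ have the form $f\mu$ plus a gradient, with $\|f\|_{L^d(\Sigma)}+\|f\|_{L^d(B)}\le C\|\psi\|_{L^d(\Sigma)}$. Lemma~\ref{layer} applies to each. Since $|x_1|\psi=x_1(\operatorname{sgn}x_1)\psi$, both cases of (c) follow.

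\smallskip\noindent\underline{\it Proof of (d).}
Let $\varphi=\PP\phi$. The matrix $\nabla(\phi-\varphi)$ is symmetric, so
\[
\int_B\omega(E):\nabla\varphi=\int_B\nabla E:\omega(\phi)
=\int_\Sigma g\cdot\omega(\phi)\nu-\int_BE\cdot\dv\omega(\phi).
\]
By Lemma~\ref{ext} and the trace embedding, this is at most $C\|g\|_{L^d}\|\nabla\phi\|_{W^{1,n'}(B)}$. The corresponding distribution is thus $\dv F_1+\dv\dv F_2$, with $F_i$ supported in $B$ and $\|F_i\|_{L^n}\le C\|g\|_{L^d}$. It is handled by \eqref{divest} and \eqref{CZ}.

For the drift term, let $E_0=\PP E=E-\nabla h$, where $h$ is harmonic and $\partial_\nu h=g\cdot\nu$. Lemmas~\ref{known} and~\ref{ext} give $\|E_0\|_{L^n(B)}+\|E_0\|_{L^d(\Sigma)}\le C\|g\|_{L^d}$. Both $\varphi$ and $E_0$ are orthogonal to gradients, so
\[
a\int_B\partial_1E\cdot\varphi=a\int_B\partial_1E_0\cdot\varphi
=a\int_\Sigma x_1E_0\cdot\varphi-a\int_BE_0\cdot\partial_1\phi .
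\]
The first term is covered by (c). The second is the distribution $a\partial_1(\one_BE_0)$, which is covered by \eqref{CZ} with $m=n$.
\end{proof}

\section{Comparison with a regular solution}
\subsection{The equation and the energy inequality in the ball}

In this section $B$ is admissible, $a>0$, $w=u-ae_1$, and $g=w|_\Sigma\in L^d(\Sigma)$. Admissibility ensures that $g$ is the trace of $w$. Put $E=E[g]$ and $v=w-E$. Then $v\in H^1_0(B)$ is divergence free, and we extend it by zero. Define
\begin{gather*}
c(f,h_1,h_2)=\int_B(f\cdot\nabla h_1)\cdot h_2,\\
\ell(\varphi)=\int_\Sigma\bigl(\omega\nu-(g\cdot\nu)g\bigr)\cdot\varphi-\int_B\bigl(\omega(E):\nabla\varphi+a\partial_1E\cdot\varphi\bigr).
\end{gather*}
Since $d\ge4$, the functional $\ell$ is bounded on $H^1(B)$. By the Sobolev inequality, $c$ is bounded on $H^1\times H^1\times L^n$. For $f\in\{u,w\}$ and $h_1,h_2\in H^1\cap L^n$, smooth approximation of $h_1,h_2$ gives
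\begin{equation}\label{ibp}
c(f,h_1,h_2)+c(f,h_2,h_1)=\int_\Sigma(f\cdot\nu)\,h_1\cdot h_2 .
\end{equation}
The boundary term passes to the limit because $f\in L^d(\Sigma)$ and $H^1(B)\to L^{2d/(d-1)}(\Sigma)$.

\begin{lemma}\label{weakform}
We have
\begin{equation}\label{energy}
\int_B|\nabla v|^2\le\ell(v)+c(w,v,E).
\end{equation}
For every $\phi\in H^1(B)$ such that $\varphi=\PP\phi\in L^n(B)$,
\begin{equation}\label{veq}
\int_B\nabla v:\nabla\phi+a\partial_1v\cdot\phi=\ell(\varphi)+c(w,\varphi,E)-c(w,v,\varphi).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: passage to the sphere.}
We have $\Delta u=\dv\omega$ and $\int\partial_iu_j\partial_ju_i\,\chi=-\int u_i\partial_iu_j\partial_j\chi$. Thus \eqref{LEI} can be written as
\[
\int(\omega:\nabla u)\chi\le-\int u\cdot\omega\nabla\chi+\int\bigl(\tfrac12|u|^2+p\bigr)u\cdot\nabla\chi ,
\]
and Lipschitz $\chi$ are allowed. Take $\chi=\min\{1,(1-|x|)_+/\delta\}$, and also test \eqref{NS} with $\chi\varphi$ for a divergence-free $\varphi\in C^\infty(\overline B)$. Letting $\delta\to0$ and using admissibility, we find
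\begin{gather}
\int_B\omega:\nabla u\le\int_\Sigma u\cdot\omega\nu-\bigl(\tfrac12|u|^2+p\bigr)u\cdot\nu,\label{EB}\\
\int_B\omega:\nabla\varphi+c(u,u,\varphi)=\int_\Sigma(\omega\nu-p\nu)\cdot\varphi .\label{WB}
\end{gather}
By Lemma~\ref{ext}, identity \eqref{WB} extends to $\varphi=ae_1+E$, since $p\in L^{3/2}(\Sigma)$ and $d\ge3$. It also extends, without the pressure term, to every $\varphi=\PP\varphi\in H^1\cap L^n$. To see this, approximate $\varphi$ by smooth fields in $H^1\cap L^n$ and apply $\PP$.

\step{Step 2: proof of \eqref{energy}.}
Subtract \eqref{WB} with $\varphi=\bar E:=ae_1+E$ from \eqref{EB}. Since $\bar E=u$ on $\Sigma$, identity \eqref{ibp} gives
\[
\int_B\omega:\nabla v\le c(u,u,\bar E)-\tfrac12\int_\Sigma|u|^2u\cdot\nu=c(u,v,\bar E)
=c(w,v,E)-a\int_B\partial_1E\cdot v .
\]
Now use $\omega=\omega(v)+\omega(E)$ and $\int_B\omega(v):\nabla v=\int_B|\nabla v|^2$.

\step{Step 3: proof of \eqref{veq}.}
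The field $v$ is an $H^1$ limit of divergence-free fields $v_j\in C_c^\infty(B)$. Each $L_av_j$ is orthogonal to gradients. Hence
\[
\int_B\nabla v:\nabla\phi+a\partial_1v\cdot\phi=\int_B\omega(v):\nabla\varphi+a\partial_1v\cdot\varphi .
\]
By \eqref{WB}, the right side equals $\ell(\varphi)+\int_\Sigma(g\cdot\nu)g\cdot\varphi-c(w,w,\varphi)$. Insert $w=v+E$ in the middle argument and apply \eqref{ibp} to $c(w,E,\varphi)$.
\end{proof}

\subsection{The comparison field and the relative energy inequality}

\begin{proposition}\label{comparison}
There is $\bar\eps=\bar\eps(n)>0$ such that the following holds for every $a>0$. Suppose that $\omega\nu=\tau_1+\kappa\tau_2$ on $\Sigma$, with $\kappa$ as in \eqref{kappa}, and that
\[
\eps:=\|g\|_{L^d(\Sigma)}+\|\tau_1\|_{L^{d/2}(\Sigma)}+\|\tau_2\|_{L^d(\Sigma)}\le\bar\eps .
\]
Then $w\in L^n(B)$ and $\|w\|_{X_a}\le C\eps$.
\end{proposition}

\begin{proof}
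\step{Step 1: contraction.}
We may assume $\bar\eps\le1$. Since $\|(g\cdot\nu)g\|_{L^{d/2}}\le\eps^2$, Lemma~\ref{ext} and Proposition~\ref{linear}(b)--(d) give
\[
\|E+\K\ell\|_{X_a}\le C\eps .
\]
For $f,h\in L^n(B)$, let $N(f,h)$ be the functional $\varphi\mapsto c(f,\varphi,h)=\int_B(h\otimes f):\nabla\varphi$. It is bounded on $H^1(B)$ because $n\ge4$.

Suppose that $\|f\|_{Y_a},\|h\|_{Y_a}<1$, with decompositions $f=f_1+f_2$ and $h=h_1+h_2$ realizing these bounds. Then $|h\otimes f|\le(|f_1|^2+|h_1|^2)+(|f_2|^2+|h_2|^2)$. So $h\otimes f=T_1+T_2$ with $\|T_1\|_{L^{n/2}}\le2$ and $a^{-1/q}\|T_2\|_{L^q}\le2$. By Proposition~\ref{linear}(a) and homogeneity,
\[
\|\K N(f,h)\|_{X_a}\le C\|f\|_{X_a}\|h\|_{X_a}.
\]
For small $\bar\eps$, the contraction principle gives a solution of
\[
U=E+\K\bigl(\ell+N(U,U)\bigr),\qquad\|U\|_{X_a}\le C\eps .
\]
Let $W=G_a*\PP^*(\ell+N(U,U))$ and $V=\PP(W|_B)=U-E$. Then $V\in H^1(B)\cap L^n(B)$.

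\step{Step 2: relative energy.}
Use \eqref{Weq} with $\phi=v=\PP v$, and \eqref{veq} with $\phi=W|_B$. Together with the second identity in \eqref{Weq}, this gives
\begin{align*}
\int\nabla W:\nabla v+a\partial_1W\cdot v&=\ell(v)+c(U,v,U),\\
\int\nabla v:\nabla W+a\partial_1v\cdot W&=\ell(V)+c(w,V,E)-c(w,v,V),\\
\int|\nabla W|^2&=\ell(V)+c(U,V,U).
\end{align*}
Add the third identity to \eqref{energy} and subtract the first two. The drift terms cancel, as do all terms containing $\ell$. With $z=v-V=w-U$ we obtain
\begin{align*}
\int_{\R^n}|\nabla(v-W)|^2
&\le c(w,z,E)-c(U,z,U)+c(w,v,V)\\
&=c(w,z,U)-c(U,z,U)+c(w,V,V)\\
&=c(z,z,U)+\frac12\int_\Sigma(g\cdot\nu)|z|^2 .
\end{align*}
The last line uses \eqref{ibp} and the fact that $V=-z$ on $\Sigma$.

\step{Step 3: absorption.}
By Lemma~\ref{known}(iii) and the trace embedding, the right side is at most
\[
C\bigl(\|U\|_\M+\|g\|_{L^d(\Sigma)}\bigr)\|z\|_{H^1(B)}^2\le C\eps\|z\|^2_{H^1(B)} .
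\]
Since $z=\PP(v-W)$, Lemma~\ref{known}(i) gives $\|z\|_{H^1(B)}\le C\|\nabla(v-W)\|_{L^2}$. For small $\bar\eps$ it follows that $z=0$. Thus $w=U$.
\end{proof}

\section{Proofs of the main results}
\subsection{The single-sphere criteria}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
\step{Step 1: smoothness.}
Normalize as in Section~2. If $b=0$, then $\omega\nu=\tau_1$. In this case we apply the result for $b'\ne0$ with $\tau_2=0$ and let $b'\to0$, after halving $\eps_0$. So let $a>0$. For $a\ge1$ the weight in the theorem is $\kappa$. For $a<1$ it is at most $2$, and we absorb the term containing $\tau_2$ into $\tau_1$. Proposition~\ref{comparison} gives $u\in L^n(B)$ and
\[
\|w\|_{X_a}\le\delta:=C\eps .
\]
This contains \eqref{morrey}, and $u$ is smooth by Lemma~\ref{known}(iv).

\step{Step 2: the pointwise bound.}
Put $H(r)=r^{-1}+(a/r)^{1/2}$ and fix $\vartheta<1$. Let $M$ be the supremum of $|w(x)|/H(\vartheta-|x|)$ over $B_\vartheta$. We may assume $M>0$. The supremum is then attained at some $x_*\in B_\vartheta$, and we set $\rho_*=\vartheta-|x_*|$. On $B_{\rho_*/2}(x_*)$ we have $|w|\le MH(\rho_*/2)\le2|w(x_*)|$.

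Let $r$ be the largest number in $(0,\rho_*/2]$ with $H(r)\ge|w(x_*)|$. The field $\tilde w=rw(x_*+r\,\cdot)$ corresponds to the drift $\tilde a=ra$. It satisfies $\|\tilde w\|_{Y_{\tilde a}}\le\delta$ and $|\tilde w(0)|\le1+\sqrt{\tilde a}$. Lemma~\ref{point} gives $|w(x_*)|\le C\delta H(r)$. For small $\eps_0$ this is less than $H(r)$, which forces $r=\rho_*/2$. Hence $M\le2C\delta$. Letting $\vartheta\uparrow1$ proves \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By admissibility, the tangential derivatives of $u|_{\partial B_R}$ are the tangential components of $\nabla u$. Let $b$ be the mean of $u$ on $\partial B_R$. The Poincar\'e--Sobolev inequality on the $d$-dimensional sphere gives $\|u-b\|_{L^d}\le C\|\nabla u\|_{L^{d/2}}$. Apply Theorem~\ref{thm:quant} with $\tau_1=\omega\nu$ and $\tau_2=0$.
\end{proof}

\subsection{Shells, the Liouville theorem and optimality}

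\begin{proof}[Proof of Corollary~\ref{cor:shell}]
In (i), the radii in $I$ satisfying \eqref{sphere} have positive measure, so one of them is admissible.

For (ii), normalize to $R=1$ and $b=ae_1$, and let $A=B_1\setminus B_{1-\delta}$. Choose a maximal $\delta/8$-separated set $\{x_i\}$ on the sphere of radius $1-\delta/2$. The balls $B_{\delta/2}(x_i)$ lie in $A$ and have bounded overlap. The balls $B_{\delta/4}(x_i)$ cover the shell $A'=\{x:\,||x|-1+\delta/2|<\delta/8\}$.

Apply Lemma~\ref{vort} in each $B_{\delta/2}(x_i)$ after rescaling, and partition $A'$ among the smaller balls. This gives $\omega=\omega_1+\omega_2$ on $A'$, with
\[
\int_{A'}|\omega_1|^{\frac d2}\le C\int_A|w|^d,\qquad
\int_{A'}|\omega_2|^d\le C\bigl(\delta^{-1}+\sqrt{a/\delta}\bigr)^d\int_A|w|^d .
\]
The assumption on $\delta$ gives $\delta^{-1}+\sqrt{a/\delta}\le C(1+a)^{2/3}$. By Chebyshev's inequality there is an admissible radius $r\in(1-\delta,1)$ such that, on $\partial B_r$,
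\[
\|w\|_{L^d}\le C\eps_1,\qquad\|\omega_1\|_{L^{d/2}}\le C\eps_1^2,\qquad\|\omega_2\|_{L^d}\le C(1+a)^{\frac23}\eps_1 .
\]
If $a\ge1$, take $\tau_1=\omega_1\nu$, and let $\tau_2$ be $\omega_2\nu$ divided by the weight in Theorem~\ref{thm:quant}. If $a<1$, take $\tau_1=\omega\nu$ and $\tau_2=0$. In both cases \eqref{data} holds for small $\eps_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
Let $b_k$ be the mean of $u$ on $\partial B_{R_k}$. By \eqref{pointwise},
\[
|u(x)-b_k|\le C\bigl(R_k^{-1}+(|b_k|/R_k)^{1/2}\bigr)\qquad\text{for }|x|\le R_k/2 .
\]
Taking $x=0$ shows that $(b_k)$ is bounded. The right side then tends to zero, so $u(x)=u(0)$ for every $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix an even field $\zeta\in C_c^\infty(\R^d;\R^d)$ with $\eta\cdot\zeta(\eta)=0$ and $\int\zeta\ne0$. For example, take a radial bump function times $(\eta_2^2,-\eta_1\eta_2,0,\dots,0)$. For $a\ge1$ let
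\[
\beta_a(\eta)=\frac{2|\eta|^2}{1+\sqrt{1+4|\eta|^2/a}},\qquad
Z(s,y)=\Bigl(0,\ \sqrt a\int_{\R^d}\cos(\sqrt a\,y\cdot\eta)\,e^{-\beta_a(\eta)s}\zeta(\eta)\,d\eta\Bigr).
\]
Then $\dv Z=0$, and $L_aZ=0$ because $\beta_a^2+a\beta_a=a|\eta|^2$. All derivatives of $\beta_a$ are bounded on the support of $\zeta$, uniformly in $a$. Integration by parts therefore gives
\[
|\nabla^jZ|\le Ca^{\frac{1+j}2}(1+\sqrt a|y|)^{-2n}\quad\text{in }B_2,\qquad j=0,1 .
\]
Since $|Z(0)|=\sqrt a\,|\int\zeta|$, we also have $|Z|\ge c\sqrt a$ on $B_{c/\sqrt a}$ for some $c>0$.

For fixed $a$, the Oseen Dirichlet problem in $B_2$ is uniquely solvable in $W^{2,2n}$. For small $t>0$, contraction in this space gives a smooth solution $u=ae_1+w$ of \eqref{NS} with $w=tZ+O(t^2)$ in $C^1(\overline{B_2})$. Choose $t$ so small that the error is at most $\frac c2ta^{-n}$. Then, for $m\ge1$,
\[
\|w\|_{L^m(\Sigma)}\le Cta^{\frac12-\frac d{2m}},\qquad
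\|\nabla w\|_{L^m(\Sigma)}\le Cta^{1-\frac d{2m}},\qquad
|w|\ge\tfrac c2t\sqrt a\ \text{ on }B_{c/\sqrt a}.
\]
Thus \eqref{data} holds with $\eps\le Ct$, while $|w(0)|\ge\frac c2t\sqrt a$. This proves the first assertion. For $m_1<d$ and $m_2<d/2$, the two norms are $o(t)$ as $a\to\infty$. On the other hand, $|w(0)|/\sqrt a$ and the $\frac1q$-th power of the left side of \eqref{morrey}, with $x=0$ and $r=c/\sqrt a$, are at least a fixed multiple of $t$.
\end{proof}

\appendix
\section{Auxiliary estimates}

Throughout the Appendix, $\lambda=1+\sqrt a$.

\begin{lemma}\label{localG}
For $a\ge0$, $j\in\{0,1\}$ and $n+1<m\le\infty$,
\[
\|\nabla^jG_a\|_{L^{m'}(B_2)}\le C\lambda^{j-2+\frac dm},\qquad
|\nabla^jG_a(x)|\le C\lambda^{j+n-3}\quad\text{for }\tfrac14\le|x|\le2 .
\]
\end{lemma}

\begin{proof}
If $a\le1$, then $\Gamma_{2t}(x-ate_1)\le C\Gamma_{2t}(x)$ on $B_2$. So $|\nabla^jG_a|\le C|x|^{2-n-j}$ there, and both bounds follow.

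Let $a>1$ and $|x|\le2$. For $t\ge4/a$ we have $|x-ate_1|\ge at/2$, so these times contribute at most $Ce^{-a/16}$. Summing \eqref{dyadic2} over dyadic $\rho\le a^{-1/2}$ gives the first bound. If $|x|\ge\frac14$, the times $t\le1/(8a)$ contribute at most $C$, because $|x-ate_1|\ge\frac18$. The remaining times are comparable to $1/a$, and \eqref{dyadic} gives the second bound.
\end{proof}

\begin{lemma}\label{point}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $a>0$, let $ae_1+w$ be a smooth solution of \eqref{NS} in $B$, and put $K=|w(0)|$. If $\|w\|_{Y_a}\le\delta\le\delta_0$, $|w|\le2K$ in $B$, and $K\le\lambda$, then $K\le C\delta\lambda$.
\end{lemma}

\begin{proof}
We may assume $K\ge\delta\lambda>0$. Write $w=f_1+f_2$ with $\|f_1\|_{L^n}\le2\delta$ and $\|f_2\|_{L^{n+1}}\le2\delta\lambda^{2/(n+1)}$. Take $m=2n$. At each point $|w|\le2\max\{|f_1|,|f_2|\}$, so
\[
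\int_B|w|^{2m}\le C\bigl(K^{2m-n}\delta^n+K^{2m-n-1}\delta^{n+1}\lambda^2\bigr)\le CK^m\delta^n\lambda^{m-d}.
\]
Let $p_1=(-\Delta)^{-1}\dv\dv(\one_Bw\otimes w)$ and $T=\one_Bw\otimes w+p_1I$. By the Calder\'on--Zygmund theorem,
\begin{equation}\label{Tm}
\|T\|_{L^m}\le CK\delta^{\frac12}\lambda^{1-\frac dm}.
\end{equation}
The function $\pi=p-p_1$ is harmonic in $B$, and $\nabla\pi=-L_aw-\dv T$. Averaging against a radial test function gives
\[
\|\nabla\pi\|_{L^\infty(B_{1/2})}\le C\bigl(\lambda^2\|w\|_{L^1(B)}+\|T\|_{L^m}\bigr)\le C\lambda^2\bigl(\delta\lambda+K\delta^{\frac12}\bigr).
\]
Choose $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. Then
\[
L_a(\chi w)=(a\partial_1\chi+\Delta\chi)w-2\dv(w\otimes\nabla\chi)-\dv(\chi T)+T\nabla\chi-\chi\nabla\pi .
\]
Convolve with $G_a$, evaluate at the origin, and use Lemma~\ref{localG}.

The first two terms pair $w$ with a kernel on $B_{1/2}\setminus B_{1/4}$ whose $L^1$ norm is at most $C$ and whose $L^\infty$ norm is at most $C\lambda^d$. They contribute at most
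\[
C\lambda^{\frac dn}\|f_1\|_{L^n}+C\lambda^{\frac d{n+1}}\|f_2\|_{L^{n+1}}\le C\delta\lambda .
\]
By \eqref{Tm}, the two terms containing $T$ contribute at most $CK\delta^{1/2}$. The last term contributes at most $C\lambda^{-2}\|\nabla\pi\|_{L^\infty(B_{1/2})}$. Altogether $K\le C\delta\lambda+C\delta^{1/2}K$, and we absorb the last term.
\end{proof}

\begin{lemma}\label{vort}
Let $a\ge0$, and let $ae_1+w$ be a weak solution of \eqref{NS} in $B$ with $w\in H^1_{\rm loc}(B)\cap L^d(B)$. Then $\omega=\omega_1+\omega_2$ in $B_{1/2}$, where
\[
\|\omega_1\|_{L^{d/2}(B_{1/2})}\le C\|w\|_{L^d(B)}^2,\qquad
\|\omega_2\|_{L^d(B_{1/2})}\le C\lambda\|w\|_{L^d(B)} .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_{1/2}$. Since $L_a\omega=-\omega(\dv(w\otimes w))$, moving derivatives outward gives
\[
L_a(\chi\omega)=\sum_{|\alpha|\le2}\partial^\alpha F_\alpha+\sum_{|\alpha|\le2}\partial^\alpha H_\alpha+a\sum_{|\alpha|\le1}\partial^\alpha H'_\alpha .
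\]
All these functions are supported in $B$, with $|F_\alpha|\le C|w|^2$ and $|H_\alpha|+|H'_\alpha|\le C|w|$. Let $\omega_1$ be the convolution of the first sum with $G_a$, and let $\omega_2$ be that of the other two. For $|\alpha|=2$ use \eqref{CZ}, which also holds for $a=0$. For $|\alpha|=j\le1$ use Young's inequality and the bound $\|\nabla^jG_a\|_{L^1(B_2)}\le C\lambda^{j-2}$ from Lemma~\ref{localG}.
\end{proof}

\end{document}
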